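# A Near-Optimal PRG for Non-Oblivious Width-3 Branching Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an explicit $\varepsilon$-error PRG for non-oblivious read-once branching programs of width 3 over $n$ variables, with seed length

$$O\big(\log(n/\varepsilon)\cdot(\log\log n+\log(1/\varepsilon))\cdot\log\log n\big).$$

In such a program, the next variable to be read may depend on the current state. For constant error, the best previous seed length was $\widetilde O(\log^2 n)$, due to Chen, Lyu, Tal, and Wu (ICALP 2023). A nearly logarithmic seed was known only for oblivious programs, by the work of Meka, Reingold, and Tal (STOC 2019).

The generator is the iterated-restrictions generator of Forbes and Kelley (FOCS 2018), run with rounds that become cheaper over time. We measure a program by its *depth*, the number of colliding steps that can occur between two forced collisions. After $j$ rounds the depth is about $(\log n)/j$, and the cost of the next round is nearly linear in the depth. The costs therefore form a harmonic series.

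For constant error, the seed length is optimal up to a factor of $O((\log\log n)^2)$.

## 1 Introduction

A classical approach to the $\mathbf{BPL}$ vs. $\mathbf L$ problem is to construct a pseudorandom generator (PRG) with logarithmic seed length for read-once branching programs. A proof that $\mathbf{BPL}=\mathbf L$ was recently announced [Ope26], but no such generator is known, even for constant width. The generators of Nisan [Nis92] and of Impagliazzo, Nisan, and Wigderson [INW94] have seed length $O(\log^2 n)$.

Those generators are designed for the *standard order* $x_1,\dots,x_n$. More generally, a program is *oblivious* if it reads the variables in some fixed order, unknown to the generator. In the general, *non-oblivious*, model, each state chooses its own variable. The only requirement is that no computation reads a variable twice.

Forbes and Kelley [FK18] obtained seed length $\widetilde O(\log^2 n)$ for oblivious programs of constant width. Chen, Lyu, Tal, and Wu [CLTW23] extended their analysis to non-oblivious programs.

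Width 3 has long served as the test case for going below $\log^2 n$. Šíma and Žák [SZ21] constructed a polynomial-size hitting set for width-3 programs, not necessarily oblivious, that accept with probability above $5/6$. Gopalan, Meka, Reingold, Trevisan, and Vadhan [GMRTV12] gave a near-optimal hitting set generator in the standard order. Meka, Reingold, and Tal [MRT19] then constructed a PRG with seed length

$$\widetilde O(\log(n/\varepsilon))+O(\log(1/\varepsilon)\cdot\log n)$$

for the standard order, and one with seed length

$$\widetilde O(\log(n/\varepsilon))+\mathrm{poly}(1/\varepsilon)\cdot\log n$$

for oblivious programs.

To our knowledge, no PRG with seed length $o(\log^2 n)$ was known for non-oblivious programs of width 3. This class does not reduce to the oblivious one by a constant increase in width: in Section 4 we exhibit a member that needs width $\Omega(\sqrt n)$ in every fixed order.

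### 1.1 Our Result

We show that a nearly logarithmic seed suffices for all width-3 programs.

**Theorem 1.1** (Main result; informal). *There is an explicit PRG that $\varepsilon$-fools non-oblivious width-3 read-once branching programs over $n$ variables, with seed length*

$$O\big(\log(n/\varepsilon)\cdot(\log\log n+\log(1/\varepsilon))\cdot\log\log n\big).$$

The formal statement is Theorem 3.1. For every $\varepsilon\ge 1/\mathrm{polylog}(n)$, the seed length is $O(\log n\cdot(\log\log n)^2)$, a nearly quadratic improvement over [CLTW23].

The theorem also covers oblivious programs. There it replaces the factor $\mathrm{poly}(1/\varepsilon)$ in [MRT19] by a logarithmic one. It gives no improvement at error $1/n$; see Section 5.

### 1.2 Other Related Work

Small-bias distributions fool standard-order programs of width 2 [BDVY13]. The first polylogarithmic seed for width 3 in an unknown fixed order is due to Steinke, Vadhan, and Wan [SVW17]. Chattopadhyay, Hatami, Reingold, and Tal [CHRT18] generalized their Fourier bound to every constant width, and we use this generalization. Nearly logarithmic seeds are also known for constant-width programs that are regular [BRRY14] or monotone [DMRTV21]. These two results concern oblivious programs.

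Our generator belongs to the framework of iterated restrictions [AW85, GMRTV12]. From [MRT19] we take two ideas: cutting a restricted program at layers of width two, and counting the colliding steps between cuts as a measure of progress. A related use of restrictions to reduce the cost of later stages appears in the work of Doron, Hatami, and Hoza [DHH20].

### 1.3 Proof Idea

A round of the Forbes–Kelley generator fixes about half of the variables pseudorandomly and leaves the others live. For a program of length $K$, a round with error $\eta$ costs about $\log(K/\eta)$ bits, up to a factor of $\log\log n$. Roughly $\log n$ rounds are needed, so taking $K=n$ throughout gives $\log^2 n$. We show that later rounds can be charged to a much smaller $K$.

Call a step a *wall* if it reads nothing and sends the three states to at most two. Suppose that at most $\lambda$ colliding steps occur between consecutive walls. Each segment between walls then either ignores its input or can mix its two states using only $O(\lambda)$ variables. When the live variables are averaged out, the last $2^{O(\lambda)}/\eta$ mixing segments erase the effect of everything before them. Long stretches of permutation steps can be shortened in a similar way. For the purpose of one round, the program thus has length $K=(2^\lambda/\eta)^{O(1)}$.

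The first round creates a wall among every $O(\log n)$ consecutive colliding steps. After $j$ rounds, a variable is live with probability about $2^{-j}$. A union bound then leaves only $O((\log n)/j)$ live steps between any two walls. Summing over $j$ gives a nearly logarithmic seed.

Two features let this argument handle non-oblivious programs. First, in width 3 one may assume that each variable is queried in at most two layers. Second, we never need two computations on the same input to merge. We only compare the distributions of single computations, and each of these is read-once.

**Organization.** Section 2 fixes notation and describes the generator. Section 3 proves the main theorem. Section 4 separates non-oblivious from oblivious programs, and Section 5 discusses optimality. Proofs of three auxiliary lemmas appear in Appendix A.

## 2 Preliminaries

Logarithms are to base 2, and $n\ge4$. We identify a string in $\{0,1\}^n$ with the set of its ones.

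### 2.1 Branching Programs

**Definition 2.1.** A *width-3 read-once branching program* (BP) $P$ of length $m$ has layers $V_0,\dots,V_m$ of three states each, a start state $s\in V_0$, and a set $A\subseteq V_m$ of accepting states. Each $u\in V_{t-1}$ has successors $u_0,u_1\in V_t$. If $u_0\ne u_1$, then $u$ is a *query state* and is labeled by a variable $\mathrm{var}(u)\in[n]$. No directed path may contain two query states with the same label.

On input $x$, the walk from $s$ moves from a query state $u$ to $u_b$, where $b=x_{\mathrm{var}(u)}$, and from any other state to its unique successor. We set $P(x)=1$ if the walk ends in $A$, and $P(x)=0$ otherwise.

Allowing smaller layers, or imposing the read-once condition only on the walks of actual inputs, gives the same functions. Indeed, missing or unreachable states can be made non-query states that lead to reachable states. Also, a shortest path from $s$ that repeats a label is followed by some input.

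We write $\mathbb E[P]$ for the acceptance probability on a uniform input. A generator $G$ *$\varepsilon$-fools* $P$ if $|\mathbb E_y[P(G(y))]-\mathbb E[P]|\le\varepsilon$.

*Step $t$* is the transition from $V_{t-1}$ to $V_t$, and $X_t$ is the set of labels occurring in $V_{t-1}$. Thus $|X_t|\le3$, and each assignment to $X_t$ defines a map $V_{t-1}\to V_t$. The step is a *permutation step* if all these maps are bijections, and it is *colliding* otherwise.

A permutation step has $|X_t|\le1$. Otherwise, some variable labels exactly one state, and flipping it would produce two bijections that differ at exactly one point.

A BP is *normal* if every variable belongs to $X_t$ for at most two values of $t$.

**Lemma 2.2.** *Every BP computes the same function as a normal BP of length at most $2n$.*

*Proof.* Among the BPs for the function, take one with the fewest query states and, subject to that, the smallest length. Every query state $u$ is reachable from $s$ and reaches at least two states in each later layer. Otherwise, setting $u_1:=u_0$ would preserve the function and remove a query state.

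Suppose that query states $u\in V_a$, $v\in V_b$, $v'\in V_c$ share a label, where $a<b<c$. The state $u$ does not reach $v$, so it reaches both other states of $V_b$. Since $v'$ is reachable from $s$, it is reachable from some state of $V_b$, and hence from $v$ or from $u$. This contradicts the read-once condition, so the program is normal.

A step with $X_t=\emptyset$ can be composed with the preceding step, or absorbed into the start state if $t=1$. By minimality there is no such step, and normality gives $m\le2n$. ∎

### 2.2 Small-Bias Strings and Fourier Growth

Let $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. A random string $T$ is *$(k,\delta)$-biased* if $|\mathbb E[\chi_S(T)]|\le\delta$ whenever $1\le|S|\le k$. Every conjunction of at most $k$ literals then has probability within $\delta$ of its uniform value.

**Theorem 2.3** ([NN93, AGHP92]). *A $(k,\delta)$-biased string in $\{0,1\}^n$ can be sampled from $O(\log(1/\delta)+\log k+\log\log n)$ bits, in time $\mathrm{poly}(n,\log(1/\delta))$.*

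We will use the following second-moment estimate, with the convention $0^0=1$.

**Lemma 2.4.** *Let $W_1,\dots,W_M\subseteq[n]$ have size at most $r\ge1$, with no variable in more than two of them. Let $T$ be $(2r,\delta)$-biased, and let $Z$ be the number of $i$ with $W_i\subseteq T$. For every $\theta\in(0,1]$,*

$$\mathbb E\big[(1-\theta)^Z\big]\le\frac{10r2^r}{\theta M}+12\cdot4^r\delta .$$

For a function $f$, let $L_{1,k}(f)=\sum_{|S|=k}|\widehat f(S)|$.

**Theorem 2.5** ([CHRT18]). *For every $w$ there is a constant $C_w$ such that every standard-order read-once program $f$ of width $w$ and length $N\ge2$ satisfies $L_{1,k}(f)\le(C_w\log N)^{wk}$ for all $k$.*

This bound transfers to non-oblivious programs (cf. [CLTW23]).

**Lemma 2.6.** *There is an absolute constant $C\ge1$ such that, with $\Lambda=(C\log n)^6$, every BP satisfies $L_{1,k}(P)\le\Lambda^k$ for all $k\ge0$.*

### 2.3 The Forbes–Kelley Generator

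For $D,T\in\{0,1\}^n$, the restricted program $P|_{D,T}$ is obtained by keeping only the successor $u_{D_i}$ at every query state $u$ whose label $i$ is outside $T$. The variables in $T$ are *live*. Restrictions preserve normality and permutation steps. We write

$$P[D,T]=\mathbb E\big[P|_{D,T}\big].$$

Let $M_t=M_t(D,T)$ be the stochastic matrix of step $t$ in $P|_{D,T}$. A live query state moves to each of its successors with probability $1/2$, and every other state moves deterministically. Because every path is read-once,

$$P[D,T]=e_s^\top M_1M_2\cdots M_m\mathbf 1_A .$$

For an interval $I$ of steps, $M_I$ denotes the corresponding product.

**Definition 2.7.** A *$k$-round* is a pair $(D,T)$ of independent $(2k,\delta_k)$-biased strings, where $\delta_k=(2\Lambda^2)^{-k}\le8^{-k}$.

By Theorem 2.3, a $k$-round costs $O(k\log\log n)$ bits. The next lemma is the Forbes–Kelley estimate in its non-oblivious form [FK18, CLTW23].

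**Lemma 2.8.** *Suppose that $X_t\ne\emptyset$ for at most $K\ge1$ steps of $P$. If $(D,T)$ is a $k$-round, then*

$$\big|\mathbb E_{D,T}\,P[D,T]-\mathbb E[P]\big|\le4K2^{-k/2}.$$

Given $k_1,\dots,k_R$, the generator samples independent rounds $(D_j,T_j)$, the $j$-th being a $k_j$-round. Its $i$-th output bit is $(D_j)_i$, where $j$ is the first round with $i\notin T_j$. If there is no such round, the bit is $0$.

## 3 Proof of Main Result

For $0<\varepsilon<1$, set

$$R=2\lceil\log(2n/\varepsilon)\rceil,\qquad \eta=\frac{\varepsilon}{8R},\qquad L=256\lceil\log(6n/\eta)\rceil,$$

$$a_j=\lceil18L/j\rceil+1,\qquad k_j=\big\lceil c\,(4a_j+\log(1/\eta))\big\rceil, \tag{3.1}$$

where $c\ge1$ is the absolute constant of Proposition 3.6.

**Theorem 3.1.** *The generator with parameters (3.1) $\varepsilon$-fools every width-3 BP over $n$ variables. It runs in time $\mathrm{poly}(n,\log(1/\varepsilon))$ and has seed length*

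$$O\big(\log(n/\varepsilon)\cdot(\log\log n+\log(1/\varepsilon))\cdot\log\log n\big).$$

Section 3.1 defines the depth of a program and establishes two local mixing properties. Section 3.2 uses them to bound the cost of one round in terms of the depth. Section 3.3 shows that the depth decays and sums the errors.

### 3.1 Walls and Depth

**Definition 3.2.** A *wall* is a colliding step with $X_t=\emptyset$. The *depth* of a BP is the largest number of colliding steps in an interval of steps that contains no wall.

To *freeze* a step is to set $u_1:=u_0$ for all of its states. Freezing only deletes edges, so the result is again a BP. It leaves walls unchanged.

For a matrix $M$, let $\|M\|$ be the largest $\ell_1$ norm of a row. This norm is submultiplicative and equals $1$ on stochastic matrices. For stochastic $M$, let $\tau(M)$ be the largest total variation distance between two rows, known as the Dobrushin coefficient. We use three standard facts:

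- $\tau(MM')\le\tau(M)\tau(M')$.
- For any distributions $p$ and $p'$, the distance between $p^\top M$ and $p'^\top M$ is at most $\tau(M)$.
- If $M$ is doubly stochastic and $J$ is the uniform matrix, then $\|M-J\|\le2\tau(M)$.

**Segments.** Let $w_1<\dots<w_q$ be the walls, and let $Y_i\subseteq V_{w_i}$ be the image of wall $w_i$. Thus $|Y_i|\le2$, and every computation passes through $Y_i$. For $i<q$, the *$i$-th segment* is the interval $I=(w_i,w_{i+1}]$. Its *block* is the stochastic $Y_i\times Y_{i+1}$ submatrix of $M_I$.

The segment is *active* if some state of $Y_i$ reaches two states of $Y_{i+1}$, and it is *inert* otherwise. The block of an inert segment does not depend on $(D,T)$ and is unaffected by freezing.

**Lemma 3.3.** *Let $P$ have depth at most $\lambda$, and put $r=5\lambda+2$. Every active segment has a set $W$ of at most $r$ variables, all queried in the segment, with the following property. If $W\subseteq T$, then for every $D$ the block $B$ of the segment satisfies $\tau(B)\le1-2^{-r}$.*

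*Proof.* Choose $a\in Y_i$ that reaches both states of $Y_{i+1}$, and let $S_t\subseteq V_t$ be the set of states reachable from $a$. Mark every colliding step of the segment other than its final wall. Also mark every permutation step at which $|S_t|>|S_{t-1}|$; this use of growth steps follows [BRRY14].

At most $\lambda$ colliding steps are marked. They split the permutation steps into at most $\lambda+1$ intervals. On each interval $|S_t|$ is nondecreasing, so it grows at most twice. Hence at most $3\lambda+2$ steps are marked. The set $W$ of variables queried by marked steps has size at most $3\lambda+2(\lambda+1)=r$.

Assume $W\subseteq T$, and run the chain from $a$. We claim that every state of $S_t$ has probability at least $2^{-\ell}$, where $\ell$ is the number of marked steps so far. There are three kinds of steps:

- At a marked step, every edge is taken with probability at least $1/2$.
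- At the wall, every edge is taken with probability $1$.
- At an unmarked permutation step, each bijection of the step maps $S_{t-1}$ into $S_t$, and hence onto $S_t$. The matrix $M_t$ is an average of such bijections, so it preserves the lower bound.

This proves the claim. Both entries in row $a$ of $B$ are therefore at least $2^{-r}$. Every distribution on two points is within distance $1-2^{-r}$ of such a row. ∎

Depth places no bound on the number of permutation steps. The next lemma shortens them.

**Lemma 3.4.** *Let $I$ be an interval of permutation steps in a normal BP, and let $N\ge1$ be an integer. One can freeze all but at most $2N^3$ steps of $I$ so that the new product $M'_I$ satisfies*

$$\mathbb E_T\max_D\|M_I-M'_I\|\le1300\,(1/N+N\delta)$$

*for every $(4,\delta)$-biased $T$.*

*Proof.* Rename the states so that the all-zero input induces the identity at every step of $I$. Frozen steps and steps without a query are then identities. Every other step $t$ queries one variable and applies a permutation $g_t\ne\mathrm{Id}$ when that variable is $1$. Its matrix is $\frac12(\mathrm{Id}+g_t)$ if the variable is live, and is $\mathrm{Id}$ or $g_t$ otherwise.

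Partition the querying steps into *runs*. A step whose $g_t$ is a 3-cycle forms a run by itself. The remaining runs are the maximal sequences of consecutive querying steps with the same transposition.

*Case 1: there are at most $2N$ runs.* Keep the first $N^2$ steps of each run, and freeze the rest. Consider a run that was shortened, with transposition $g$. If one of its kept steps is live, the product over the run equals $\frac12(\mathrm{Id}+g)$, both before and after freezing.

By Lemma 2.4 with $r=\theta=1$, no kept step is live with probability at most $20/N^2+48\delta$. Each run on which this happens changes the product by at most $2$ in norm. The expected change is therefore at most $80/N+192N\delta$.

*Case 2: there are more than $2N$ runs.* For $j=1,\dots,N$, keep the last step of run $2j-1$ and the first step of run $2j$. Freeze all other steps. Let $g,g'$ be the permutations of one such pair. If both steps are live, they contribute the factor

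$$F=\tfrac14(\mathrm{Id}+g)(\mathrm{Id}+g').$$

If $g$ or $g'$ is a 3-cycle, then $\tau(F)\le1/2$. Otherwise they are distinct transpositions, and every row of $F$ gives mass at least $1/4$ to the point that both of them move. In either case $\tau(F)\le3/4$.

Let $Z$ count the pairs in which both steps are live. The matrices $M_I$ and $M_I'$ are doubly stochastic, and each has coefficient at most $(3/4)^Z$. Hence $\|M_I-M'_I\|\le4(3/4)^Z$. Lemma 2.4 with $r=2$ and $\theta=1/4$ bounds the expectation by $1280/N+768\delta$.

In both cases, normality supplies the overlap condition of Lemma 2.4. ∎

### 3.2 Analyzing One Round

The main estimate says that a program of small depth behaves like a short program once the live variables are averaged out. The approximation holds for every choice of the fixed bits $D$.

**Proposition 3.5.** *There is an absolute constant $c_0$ with the following property. Let $P$ be a normal BP of depth at most $\lambda\ge1$, and let $0<\gamma<1$. There is a BP $P'$ in which at most $(2^\lambda/\gamma)^{c_0}$ steps make queries, such that*

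$$\mathbb E_T\max_D\big|P[D,T]-P'[D,T]\big|\le\gamma$$

*for every $(14\lambda,\delta)$-biased $T$ with $\delta\le(\gamma/2^\lambda)^{c_0}$.*

*Proof.* Put $r=5\lambda+2$ and $M=\lceil40r4^r/\gamma\rceil$. Note that $2r\le14\lambda$. We freeze steps in two stages.

First, freeze all inert segments. If there are at least $M$ active segments, also freeze every step that precedes the last $M$ of them. Call the result $P^*$. If there are fewer than $M$ active segments, then $P^*[D,T]=P[D,T]$.

Otherwise, let $w_i$ be the wall just before the retained active segments. Each of the two programs produces some distribution on $Y_i$. From that point on, they have the same blocks and the same steps after the last wall.

Let $W_1,\dots,W_M$ be the sets that Lemma 3.3 gives for the retained active segments. Let $Z$ count those contained in $T$. Submultiplicativity of $\tau$ yields

$$\big|P[D,T]-P^*[D,T]\big|\le(1-2^{-r})^Z .$$

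By normality, each variable lies in at most two of these sets. Lemma 2.4 gives

$$\mathbb E_T\max_D\big|P[D,T]-P^*[D,T]\big|\le\gamma/4+12\cdot4^r\delta. \tag{3.2}$$

The querying steps of $P^*$ lie in at most $M+2$ wall-free intervals of $P$. These are the retained active segments without their final walls and, when retained, the parts before the first wall and after the last wall. If there is no wall, the whole program is one such interval.

Each of these intervals has at most $\lambda$ colliding steps and at most $\lambda+1$ maximal intervals of permutation steps. Set

$$H=(M+2)(\lambda+1),\qquad N=\lceil5200H/\gamma\rceil .$$

Apply Lemma 3.4 to each of these permutation intervals, of which there are at most $H$, and call the result $P'$. Replacing the factors of the matrix product one at a time gives

$$\mathbb E_T\max_D\big|P^*[D,T]-P'[D,T]\big|\le\gamma/4+1300HN\delta. \tag{3.3}$$

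At most $H(1+2N^3)$ steps of $P'$ make queries. The quantities $4^r$, $H$, and $N$ are all $(2^\lambda/\gamma)^{O(1)}$. For a large enough $c_0$, this gives the size bound and makes the two terms involving $\delta$ sum to at most $\gamma/2$. Adding (3.2) and (3.3) completes the proof. ∎

**Proposition 3.6.** *There is an absolute constant $c\ge1$ with the following property. Let $P$ be a normal BP of depth at most $\lambda\ge1$, and let $0<\gamma<1$. If $(D,T)$ is a $k$-round with $k\ge c(\lambda+\log(1/\gamma))$, then*

$$\big|\mathbb E_{D,T}\,P[D,T]-\mathbb E[P]\big|\le3\gamma .$$

*Proof.* Take $P'$ from Proposition 3.5. For large $c$, we have $2k\ge14\lambda$ and $\delta_k\le(\gamma/2^\lambda)^{c_0}$. The proposition therefore applies to $T$, and

$$\big|\mathbb E\,P[D,T]-\mathbb E\,P'[D,T]\big|\le\gamma .$$

It also applies when $D$ and $T$ are independent and uniform, which gives $|\mathbb E[P]-\mathbb E[P']|\le\gamma$. Finally, for large $c$, Lemma 2.8 gives

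$$\big|\mathbb E\,P'[D,T]-\mathbb E[P']\big|\le4(2^\lambda/\gamma)^{c_0}2^{-k/2}\le\gamma .$$

The three bounds together prove the claim. ∎

### 3.3 Error Analysis

Fix a normal BP $P$ of length at most $2n$. Run the generator with parameters (3.1), and define

$$P_0=P,\qquad P_j=P_{j-1}|_{D_j,T_j}.$$

A variable is live after $j$ rounds if it belongs to $T_1\cap\dots\cap T_j$.

**Proposition 3.7.** *For every $1\le j\le R$, the depth of $P_j$ is at most $2a_j$, except with probability $\eta$.*

*Proof.* With each colliding step of $P$, associate the *window* consisting of that step and the next $L-1$ colliding steps, or as many as remain. There are at most $2n$ windows. A window is *full* if it has $L$ steps.

*Every full window acquires a wall.* By normality, each set $X_t$ meets at most three others. A full window therefore contains $L/4$ steps whose sets $X_t$ are pairwise disjoint. For each of them, choose an assignment $\alpha_t$ to $X_t$ that induces a non-bijective map.

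Let $E_t$ be the event that $X_t\cap T_1=\emptyset$ and that $D_1$ agrees with $\alpha_t$ on $X_t$. On this event, step $t$ is a wall in $P_1$ and in every later program. For uniform strings, these events are independent and each has probability at least $2^{-6}$.

The function $\prod_t(1-\mathbf 1_{E_t})$ has Fourier $\ell_1$ norm at most $2^{L/4}$. It involves at most $3L/4$ bits of each of $D_1$ and $T_1$. Since $k_1\ge L$, the probability that no $E_t$ occurs is at most

$$(1-2^{-6})^{L/4}+2^{L/4}\delta_{k_1}\le2\cdot2^{-L/256}.$$

*Every window has few live variables.* Put $a=a_j\ge2$. For each $i\le j$ we have $k_i\ge a_i\ge a$. A fixed set of $a$ variables is therefore contained in $T_i$ with probability at most $2^{-a}+\delta_{k_i}\le2^{1-a}$. The rounds are independent, so the whole set survives all $j$ of them with probability at most $2^{-aj/2}$.

A window queries at most $3L$ variables. The probability that at least $a$ of them survive is at most

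$$\binom{3L}{a}2^{-aj/2}\le\left(\frac{3ej}{18}\,2^{-j/2}\right)^{a}\le2^{-aj/4}\le2^{-4L}.$$

Here we used $a\ge18L/j$ and the inequality $3ej\,2^{-j/4}\le18$, which holds for all $j\ge1$.

By a union bound, both properties hold for all windows except with probability $6n2^{-L/256}\le\eta$. Assume they hold, and consider a wall-free interval of $P_j$. It contains fewer than $L$ steps that are colliding in $P$, so these steps lie in a single window.

Every step of the interval that is colliding in $P_j$ is one of these steps. It also has a live variable, because it is not a wall. The window has fewer than $a_j$ live variables, and each occurs in at most two steps. Hence the interval contains at most $2a_j$ colliding steps of $P_j$. ∎

*Proof of Theorem 3.1.* By Lemma 2.2, we may assume that $P$ is normal and has length at most $2n$. Let $\mu_j$ be the expectation of $\mathbb E[P_j]$ over the first $j$ rounds, so that $\mu_0=\mathbb E[P]$.

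Since $k_1\ge72L$, Lemma 2.8 gives

$$|\mu_1-\mu_0|\le8n2^{-k_1/2}\le\eta .$$

Now let $j\ge2$. By Proposition 3.7, except with probability $\eta$, the program $P_{j-1}$ has depth at most $2a_{j-1}\le4a_j$. Round $j$ is independent of $P_{j-1}$. Applying Proposition 3.6 with $\lambda=4a_j$ and $\gamma=\eta$, we obtain

$$|\mu_j-\mu_{j-1}|\le3\eta+\eta .$$

It follows that $|\mu_R-\mu_0|\le4R\eta=\varepsilon/2$.

Each variable survives a round with probability at most $5/8$. Some variable survives all $R$ rounds with probability at most $n(5/8)^R\le\varepsilon/2$. If none does, then $P_R$ is constant and equals the value of $P$ on the output of the generator. The total error is thus at most $\varepsilon$.

For the seed length, note that

$$\sum_{j=1}^Rk_j=O\Big(\sum_{j=1}^R\frac Lj+R\log(1/\eta)\Big)=O\big(L\log R+R\log(R/\varepsilon)\big).$$

Both $L$ and $R$ are $O(\log(n/\varepsilon))$, and $\log(R/\varepsilon)=O(\log\log n+\log(1/\varepsilon))$. Round $j$ uses $O(k_j\log\log n)$ bits, which gives the stated bound. The running time follows from Theorem 2.3. ∎

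## 4 Non-Oblivious versus Oblivious Programs

A non-oblivious program can let one branch wait while another uses two states, and afterwards let the waiting branch read the same variables. This already changes what width 3 can compute. A stronger separation for larger constant width is given in [CLTW23].

**Proposition 4.1.** *For every even $q$, there is a function of $q^2+1$ variables that has a width-3 BP but requires width at least $\lfloor q/4\rfloor$ in every oblivious read-once program.*

*Proof.* For a list $y_1,\dots,y_{q^2}$, let $\mathrm{DL}(y)$ be the parity of the least $p$ with $y_p=1$, or $0$ if there is none. The variables are a bit $z$ and a $q\times q$ grid. The function is $\mathrm{DL}$ of the grid in row-major order if $z=0$, and in column-major order if $z=1$.

The BP first reads $z$. The branch $z=0$ uses two states, labeled $0$ and $1$, and starts at label $0$. It scans the grid in reverse row-major order and moves to label $p\bmod2$ whenever $y_p=1$. Meanwhile, the branch $z=1$ waits in the third state.

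The labeled states then stop reading, and the waiting branch scans the grid in column-major order. It joins the appropriate labeled state at its first $1$, or joins label $0$ if it finds none. Label $1$ is accepting.

Now take an oblivious program, and let $S$ be the first $q^2/2$ grid variables that it reads. Call a row or column *mixed* if it meets both $S$ and its complement. If one row lies inside $S$ and another lies outside $S$, then all columns are mixed. Otherwise, at least $q/2$ rows are mixed. By symmetry, assume that at least $q/2$ rows are mixed, and set $z=0$.

In row-major order, there are at least $\lfloor q/4\rfloor$ positions $p$ with $y_{p-1}\notin S$ and $y_p\in S$. For each one, set $y_p=1$ and set the rest of $S$ to $0$. The resulting subfunction depends on $y_{p-1}$ and on no later variable. These subfunctions are distinct, so they require distinct states. ∎

## 5 Optimality of the Seed Length

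Every PRG with error less than $1/2$ for width-3 programs has seed length at least $\log n$. Indeed, fewer than $n$ strings span a proper subspace of $\mathbb F_2^n$. Some nonempty parity then vanishes on all of them, and parities have width 2. For constant error, Theorem 3.1 is therefore optimal up to a factor of $O((\log\log n)^2)$. We do not remove this factor.

Our bound also retains the product $\log n\cdot\log(1/\varepsilon)$, since every round must meet the target error. Width-3 programs include products over the symmetric group $S_3$. Improving the low-error seed length for these products is a challenge posed by Lee and Viola [LV25]; see also [DH25].

## References

- **[AGHP92]** N. Alon, O. Goldreich, J. Håstad, and R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms*, 1992.
- **[AW85]** M. Ajtai and A. Wigderson. Deterministic simulation of probabilistic constant depth circuits. FOCS 1985.
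- **[BDVY13]** A. Bogdanov, Z. Dvir, E. Verbin, and A. Yehudayoff. Pseudorandomness for width-2 branching programs. *Theory of Computing*, 2013.
- **[BRRY14]** M. Braverman, A. Rao, R. Raz, and A. Yehudayoff. Pseudorandom generators for regular branching programs. *SIAM Journal on Computing*, 2014.
- **[CHRT18]** E. Chattopadhyay, P. Hatami, O. Reingold, and A. Tal. Improved pseudorandomness for unordered branching programs through local monotonicity. STOC 2018.
- **[CLTW23]** L. Chen, X. Lyu, A. Tal, and H. Wu. New PRGs for unbounded-width/adaptive-order read-once branching programs. ICALP 2023.
- **[DH25]** D. Doron and W. M. Hoza. Implications of better PRGs for permutation branching programs. RANDOM 2025.
- **[DHH20]** D. Doron, P. Hatami, and W. M. Hoza. Log-seed pseudorandom generators via iterated restrictions. CCC 2020.
- **[DMRTV21]** D. Doron, R. Meka, O. Reingold, A. Tal, and S. Vadhan. Pseudorandom generators for read-once monotone branching programs. RANDOM 2021.
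- **[FK18]** M. A. Forbes and Z. Kelley. Pseudorandom generators for read-once branching programs, in any order. FOCS 2018.
- **[GMRTV12]** P. Gopalan, R. Meka, O. Reingold, L. Trevisan, and S. Vadhan. Better pseudorandom generators from milder pseudorandom restrictions. FOCS 2012.
- **[INW94]** R. Impagliazzo, N. Nisan, and A. Wigderson. Pseudorandomness for network algorithms. STOC 1994.
- **[LV25]** C. H. Lee and E. Viola. Pseudorandom bits for non-commutative programs. arXiv:2506.01832, 2025.
- **[MRT19]** R. Meka, O. Reingold, and A. Tal. Pseudorandom generators for width-3 branching programs. STOC 2019.
- **[Nis92]** N. Nisan. Pseudorandom generators for space-bounded computation. *Combinatorica*, 1992.
- **[NN93]** J. Naor and M. Naor. Small-bias probability spaces: efficient constructions and applications. *SIAM Journal on Computing*, 1993.
- **[Ope26]** OpenAI. Exact derandomization of logarithmic space: L = RL = BPL. Preprint, 2026.
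- **[SVW17]** T. Steinke, S. Vadhan, and A. Wan. Pseudorandomness and Fourier-growth bounds for width-3 branching programs. *Theory of Computing*, 2017.
- **[SZ21]** J. Šíma and S. Žák. A polynomial-time construction of a hitting set for read-once branching programs of width 3. arXiv:2101.01151, 2021.

## A Missing Proofs

*Proof of Lemma 2.4.* Let $Z_i$ indicate that $W_i\subseteq T$, put $p_i=2^{-|W_i|}$, and let $\mu=\sum_ip_i\ge M2^{-r}$.

The expectation of $(Z_i-p_i)(Z_j-p_j)$ is within $3\delta$ of its value under uniform $T$. That value is $0$ if $W_i$ and $W_j$ are disjoint, and is at most $p_i$ otherwise. Each $W_i$ meets at most $r$ other sets, so

$$\mathbb E(Z-\mu)^2\le2r\mu+3M^2\delta .$$

Markov's inequality gives $\Pr[Z<\mu/2]\le8r/\mu+12\cdot4^r\delta$. When $Z\ge\mu/2$, we have $(1-\theta)^Z\le e^{-\theta\mu/2}\le2/(\theta\mu)$. Adding the two contributions proves the lemma. ∎

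The remaining proofs use the expansion of a BP as a sum over its accepting paths:

$$P(x)=\sum_{\text{accepting paths}}\ \prod_{\text{query edges }u\to u_b}\frac{1+(-1)^b\chi_{\{\mathrm{var}(u)\}}(x)}2 . \tag{A.1}$$

*Proof of Lemma 2.6.* By Lemma 2.2, assume that the length is at most $2n$. Give every query state $u$ its own variable $y_u$, and let $g(y)$ be the resulting function. Processing the three states of each layer one after another computes $g$ by a standard-order program of width $6$ and length at most $6n$.

By the analogue of (A.1) for $g$, every nonzero Fourier coefficient of $g$ is supported on query states that lie on a common path. These states have distinct labels in $P$. The substitution $y_u=x_{\mathrm{var}(u)}$ therefore preserves the degree of each such character. Hence $L_{1,k}(P)\le L_{1,k}(g)$, and Theorem 2.5 applies. ∎

*Proof of Lemma 2.8.* For a state $u$, let $p_u$ indicate that the computation visits $u$, and let $f_u$ be the function computed from $u$. For a query state $u$, define

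$$h_u=p_u^{=k-1}\cdot\chi_{\{\mathrm{var}(u)\}},\qquad \Delta_u=\tfrac12(f_{u_0}-f_{u_1}),$$

where $p_u^{=k-1}$ is the homogeneous part of $p_u$ of degree $k-1$.

Any path into $u$ can be joined to any path out of $u$. Thus $p_u$, $x_{\mathrm{var}(u)}$, and $\Delta_u$ involve pairwise disjoint variables. In particular, $h_u$ is homogeneous of degree $k$. Parseval's identity gives $\sum_S\widehat h_u(S)^2\le1$. Since $p_u$ is computed by a BP, Lemma 2.6 gives $\sum_S|\widehat h_u(S)|\le\Lambda^k$.

Expand the products in (A.1). Group the monomials of degree at least $k$ according to the state that contributes their $k$-th variable. This yields

$$P=P^{<k}+\sum_{\text{query states }u}h_u\Delta_u ,$$

where $P^{<k}$ is the part of $P$ of degree less than $k$.

Evaluate this identity on the string that equals $D$ outside $T$ and is uniform on $T$. The expectation of $P^{<k}$ differs from $\mathbb E[P]$ by at most $\delta_k\sum_{j<k}\Lambda^j\le2^{-k}$.

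For fixed $(D,T)$, the average of $h_u\Delta_u$ over the uniform bits factors. Its absolute value is therefore at most $|\bar h_u|/2$, where

$$\bar h_u=\sum_{|S|=k}\widehat h_u(S)\,\chi_S(D)\,\mathbf 1[S\cap T=\emptyset].$$

Square this expression, use the independence of $D$ and $T$, and separate the diagonal terms. We get

$$\mathbb E\big[\bar h_u^2\big]\le(2^{-k}+\delta_k)+\delta_k\Lambda^{2k}\le3\cdot2^{-k}.$$

There are at most $3K$ query states. By Cauchy–Schwarz, the total error is at most

$$2^{-k}+\tfrac{3\sqrt3}{2}K2^{-k/2}\le4K2^{-k/2}. \qquad ∎$$
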